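\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Hb{\mathbb{H}}
\newcommand\Eb{\mathbb{E}}
\newcommand\n{\mathfrak{n}}
\newcommand\Ical{\mathcal{I}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Xcal{\mathcal{X}}
\newcommand\Xbar{\overline{\mathbf{X}}}
\newcommand\dd{\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\one{\mathbf{1}}
\newcommand\pv{\,\mathrm{p.v.}\!}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\vglue30pt
\centerline{\large\bf A short proof of the growth-fragmentation theorem}
\smallskip
\centerline{\large\bf for half-planar Brownian excursions}
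\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.}
A\"{i}d\'ekon and Da Silva showed that the pieces of a half-planar Brownian
excursion lying above a rising horizontal line evolve as a signed self-similar
growth-fragmentation. We give a short proof. It uses a single first-moment
formula, together with the observation that the generation of a piece in the
cell system is the number of splittings at which its ancestor was the smaller
part.
\par}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $u=x+\ii y$ be a Brownian excursion in the upper half-plane $\Hb$ from $0$
to a real number $z\neq0$, and write $\gamma_z$ for its law. For $a\ge0$, each
connected component $(g,d)$ of the set $\{y>a\}$ carries an excursion above the
level $a$, whose \emph{size} is $x(d)-x(g)$. Since $x$ is uniformly continuous,
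these sizes can be listed by decreasing absolute value. We call the list
$(\Delta e_i^{a,+},\,i\ge1)$. In such lists, positive terms come first in case
of a tie.

The evolution of this list is described by the following branching process. Let
$\xi$ be the L\'evy process with $\Eb[\ee^{q\xi_s}]=\ee^{s\Psi(q)}$, where
\begin{equation}\label{e:Psi}
\Psi(q)=-\frac4\pi q+\frac2\pi\int_{-\ln 2}^\infty
\big(\ee^{qt}-1-q(\ee^t-1)\big)\frac{\ee^{-t}\,\dd t}{(\ee^t-1)^2},
\qquad \Re q<3 .
\end{equation}
Put $\tau(a)=\inf\{s\ge0:\int_0^s\ee^{\xi_r}\dd r>a\}$. The process $Z$ started
from $z\ne0$ is
\[
Z_a=z\exp\big(\xi_{\tau(a/|z|)}\big),\qquad
0\le a<\zeta:=|z|\int_0^\infty\ee^{\xi_r}\dd r .
\]
Start with one cell whose size evolves as $Z$. Whenever a cell jumps by
$\delta$, of either sign, a new cell of size $-\delta$ is born, and it then
evolves independently by the same rules. Let $\Xbar(a)$ list the sizes of the
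cells alive at time $a$, by decreasing absolute value. A formal definition is
given in Section~\ref{s:cells}. We prove the main theorem of \cite{AD}.

\begin{Thm}[A\"{i}d\'ekon and Da Silva]\label{t:main}
For every $z\neq0$, the process $(\Delta e_i^{a,+},\,i\ge1)_{a\ge0}$ under
$\gamma_z$ has the same law as $(\Xbar(a))_{a\ge0}$ started from $z$.
\end{Thm}

\noindent{\bf Remarks.}
\begin{itemize}
\item We build the cell system as a function of $u$, in such a way that the two
lists agree almost surely for all $a$ at once. The fact that the cells of
$\Xbar(a)$ can be ranked is therefore part of the conclusion.
\item The idea is the following. Seen from a typical excursion above level $a$,
the sizes of its ancestors form a Cauchy process. This process stays away from
$0$, so the ancestor is the smaller part in only finitely many splittings. We
call their number the \emph{rank}. At most one excursion per level has rank
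$0$, so a first-moment formula gives its exact law. The excursions of rank $n$
are the cells of generation $n$, so none is missed.
\end{itemize}

\noindent{\bf Related works.}
Markovian growth-fragmentations were defined by Bertoin \cite{B}, and their
description through the locally largest cell goes back to \cite{BCK,BBCK}. The
effect of changing which cell is followed at a jump is studied in \cite{Shi}.
The proof in \cite{AD} adapts a method of Le Gall and Riera \cite{LGR}. It was
later extended to stable real parts \cite{DS}, to higher dimensions \cite{DSP}
and to cone excursions \cite{DSPW}. For the associated self-similar Markov tree,
see \cite{BCR,CHQ}.

We keep two ideas from these papers. The first is to reach the Cauchy process
through Bismut's description and a time reversal. Our
Proposition~\ref{p:spine} is a variant of \cite[Lemma~3.4]{AD} in which one sums
over all the excursions above a level, and many-to-one formulas of this kind
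appear in \cite{DS,DSP}. The second is to relate the locally largest fragment to
a killed L\'evy process by an exponential change of measure, as in \cite{LGR}
and \cite[Lemma~3.5]{AD}.

The rest of the argument of \cite{AD} is replaced as follows.
\begin{itemize}
\item The rank replaces three separate steps: the exclusion of loops above a
level, the construction of the endpoint of the locally largest branch, and the
connectedness argument showing that every excursion is a cell
\cite[Sections~2.4, 2.5 and~4.2]{AD}.
\item The locally largest fragment and its offspring are identified together,
over their whole lifetime. This statement is covariant under scaling, so it
passes from $z$ averaged over an interval to every $z$. No continuity result on
the space of excursions \cite[Section~2.7]{AD} is needed.
\item Once $\Psi$ is written as a principal value, $\Psi(\,\cdot+2)$ can be read
off the generator of a killed Cauchy process. This replaces the appeal to
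\cite{CC} and the L\'evy--Khintchine computations of \cite[Section~3.2]{AD}.
\end{itemize}
The proof below relies only on textbook facts about Brownian motion and L\'evy
processes \cite{RY,Ber}, which are stated where they are used.

\bigskip

Section~\ref{s:exc} contains the first-moment formula and the properties of the
rank. Section~\ref{s:law} identifies the locally largest fragment and its
offspring. Theorem~\ref{t:main} is deduced in Section~\ref{s:gf}.

\section{Brownian excursions in $\Hb$}\label{s:exc}

\subsection{It\^o's measure and its disintegration}

Let $U$ be the set of continuous paths $u=x+\ii y$, defined on some interval
$[0,R]$ with $R=R(u)>0$, such that $u(0)=0$, $y(R)=0$, $y>0$ on $(0,R)$, and no
two local minima of $y$ in $(0,R)$ have the same height. The size of $u$ is
$\Delta u=x(R)$.

Define a measure $\n$ as follows. The imaginary part $y$ follows It\^o's measure
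of positive Brownian excursions: $R$ has density $1/(2\sqrt{2\pi r^3})$ and,
given $R$, $y$ is a three-dimensional Bessel bridge from $0$ to $0$
\cite[Theorem~XII.4.2]{RY}. Given $y$, the real part $x$ is a Brownian motion run
for time $R$. The measure $\n$ is invariant under the reversal
$u\mapsto u(R-\cdot)-u(R)$. It is carried by $U$, because the local minima of
Brownian motion have distinct heights.

Under $\gamma_z$, the duration $R$ has density
$\frac{z^2}{2r^2}\ee^{-z^2/2r}$. Given $R$, the part $x$ is a Brownian bridge
from $0$ to $z$ and $y$ is an independent Bessel bridge as above. Since
$(R,\Delta u)$ has density $\ee^{-z^2/2r}/(4\pi r^2)$ under $\n$,
\begin{equation}\label{e:dis}
\n=\int_\R\frac{\dd z}{2\pi z^2}\,\gamma_z .
\end{equation}
For $c\ne0$, the scaling $S_cu=c\,x(\cdot/c^2)+\ii|c|\,y(\cdot/c^2)$ maps
$\gamma_z$ to $\gamma_{cz}$.

\subsection{Ancestors of an excursion above a level}

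Fix $u\in U$. The \emph{intervals of level $a\ge0$} are the connected components
of $\{y>a\}$, and we write $\Ical_a$ for the set of these. For
$I=(g,d)\in\Ical_a$, let $u_I\in U$ be the path $u(g+\cdot)-u(g)$ on $[0,d-g]$,
and let $\Delta_I=\Delta u_I$. For $b\le a$, the \emph{ancestor} $I_b$ is the
interval of level $b$ containing $I$. We set
\[
\eta^I_b=\Delta_{I_b},\qquad 0\le b\le a .
\]
As $c\downarrow b$, the interval $I_c$ increases to $I_b$. As $c\uparrow b$, its
closure decreases to the component $K$ of $\{y\ge b\}$ containing $I$. Hence
$\eta^I$ is c\`adl\`ag. An interior point of $K$ at height $b$ is a local
minimum of $y$, so there is at most one such point. If there is none, $\eta^I$
is continuous at $b$. If there is one, it cuts $K$ into $I_b$ and a second
interval $J\in\Ical_b$, which we call the \emph{sibling} of $I_b$. Siblings have
the same ancestors at all lower levels, and
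\begin{equation}\label{e:split}
\eta^I_{b-}=\Delta_{I_b}+\Delta_J .
\end{equation}
We record them in the point measure $\nu^I=\sum\delta_{(b,u_J)}$, where the sum
is over the $b\in(0,a]$ for which $I_b$ has a sibling $J$.

\subsection{Bismut's description at a fixed level}

To \emph{dress} a c\`adl\`ag real path $\omega$ means to draw, independently for
each jump time $b$, an excursion $e_b$ with law $\gamma_{\omega_{b-}-\omega_b}$.
The result is the pair $(\omega,\nu)$, where $\nu=\sum\delta_{(b,e_b)}$.

Let $P_z$, with expectation $E_z$, be the law of a dressed Cauchy process
$(\eta,\nu)$, where $\eta_0=z$ and
$E_z[\ee^{\ii\lambda(\eta_b-z)}]=\ee^{-2b|\lambda|}$. The L\'evy measure of
$\eta$ is $\frac{2}{\pi m^2}\dd m$. By \eqref{e:dis} and the L\'evy--It\^o
decomposition, $P_z$ has an equivalent description:
\begin{equation}\label{e:ppp}
\nu\text{ is Poisson with intensity }4\,\dd b\,\n(\dd e),
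\qquad
\eta_b=z-\lim_{\varepsilon\to0}\sum_{c\le b}
\Delta e_c\,\one_{\{|\Delta e_c|>\varepsilon\}} .
\end{equation}
We call such a limit a \emph{symmetric sum}. Below, a functional of paths on
$[0,a]$ is applied to a longer path by restricting that path to $[0,a]$.

\begin{Prop}\label{p:spine}
For every $a>0$ and every measurable $F\ge0$,
\[
\n\Big[\sum_{I\in\Ical_a}F(\eta^I,\nu^I)\Big]
=\int_\R\frac{\dd z}{2\pi}\,E_z\big[\eta_a^{-2}F(\eta,\nu)\big].
\]
\end{Prop}

\begin{proof}
Let $\bar\n(\dd t,\dd u)=\one_{\{0<t<R\}}\dd t\,\n(\dd u)$. Bismut's description
says that, under $\bar\n$, the height $h=y(t)$ is distributed according to
Lebesgue measure on $(0,\infty)$ and that, given $h$, the paths
$u(t-\cdot)-u(t)$ and $u(t+\cdot)-u(t)$ are independent planar Brownian motions
stopped on reaching height $-h$. For the imaginary parts this is
\cite[Theorem~XII.4.7 and Corollary~VII.4.6]{RY}, and for the real parts it
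follows from the definition of $\n$.

On $\{h>a\}$, let $I=(g,d)\in\Ical_a$ contain $t$, and cut both Brownian motions
when they reach height $-(h-a)$. Since $h-a$ again follows Lebesgue measure, the
initial pieces form a pair $(t-g,u_I)$ distributed according to $\bar\n$. By the
strong Markov property, the final pieces
\[
B=u(g-\cdot)-u(g),\qquad B'=u(d+\cdot)-u(d)
\]
are independent of this pair, and are independent Brownian motions stopped at
height $-a$. Dividing by $R(u_I)$ removes the integration over $t$. Thus, under
the measure $\n[\sum_{I\in\Ical_a}\cdot\,]$, the triple $(u_I,B,B')$ follows the
product of $\n$ and the law of two such Brownian motions.

For a planar Brownian motion $X+\ii Y$, let $T_c=\inf\{t:Y_t<-c\}$. By the
theorems of L\'evy and It\^o \cite[Theorems~VI.2.3 and~XII.2.4]{RY}, its
excursions over the intervals $(T_{c-},T_c)$, indexed by $c$, form a Poisson
measure with intensity $2\,\dd c\,\n(\dd e)$. Moreover $X(T_c)$ is a symmetric
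Cauchy process \cite[Proposition~III.3.11]{RY}, so it is the symmetric sum of
the sizes of these excursions.

An excursion of $B'$ with index $c<a$ is exactly a sibling of $I_{a-c}$ lying to
the right of $I$. Those of $B$ are the reversals of the siblings lying to the
left. Now $\dd c$ is invariant under $c\mapsto a-c$, and $\n$ is invariant under
reversal. Hence $\nu^I$ is Poisson with intensity $4\,\dd b\,\n(\dd e)$ on
$(0,a]\times U$. Also $\eta^I_0-\eta^I_b$, which is the horizontal displacement
of $u$ over $I_0\setminus I_b$, is the symmetric sum of the sizes of the
siblings of level at most $b$. By \eqref{e:ppp}, the pair
$(\eta^I-\eta^I_0,\nu^I)$ is a function of $(B,B')$ with law $P_0$ on $[0,a]$.
Finally $\eta^I_a=\Delta_I$ has density $1/(2\pi m^2)$ by \eqref{e:dis}. The
left-hand side of the proposition is therefore
\[
\int_\R\frac{\dd m}{2\pi m^2}\,E_0\big[F(m-\eta_a+\eta,\nu)\big],
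\]
and it remains to substitute $z=m-\eta_a$.
\end{proof}

\subsection{Ranks and the locally largest excursion}

Call a c\`adl\`ag path $\omega$ on $[0,a]$ \emph{regular} if $\inf|\omega|>0$ and
$\omega_b\ne\omega_{b-}/2$ for all $b\in(0,a]$. A \emph{defeat} of $\omega$ is a
time $b$ at which $\omega_b/\omega_{b-}<1/2$. A defeat is a jump of magnitude
more than $\frac12\inf|\omega|$, so \emph{a regular path has finitely many
defeats}.

Under $P_z$ with $z\ne0$, the process $\eta$ is almost surely regular on every
$[0,a]$. Indeed, $\eta$ can be realised as the trace on the real axis of a planar
Brownian motion started from $z$. That motion never hits $0$, so neither
$\eta_b$ nor $\eta_{b-}$ ever vanishes. The second condition follows from the
compensation formula, because the L\'evy measure has no atom.

We say that $u\in U$ is \emph{regular} if $\eta^I$ is regular for every interval
$I$ of every level.

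\begin{Lem}\label{l:reg}
For every $z\ne0$, the excursion $u$ is $\gamma_z$-almost surely regular.
\end{Lem}

\begin{proof}
Every interval contains an interval of higher, rational level, so it is enough
to check the definition at positive rational levels. By
Proposition~\ref{p:spine}, applied to the indicator of the irregular paths, the
irregular excursions form an $\n$-null set. This set is invariant under every
$S_c$, so its $\gamma_z$-measure does not depend on $z$. By \eqref{e:dis}, that
measure is $0$.
\end{proof}

Let $u$ be regular. The \emph{rank} of an interval $I$ is the number of defeats
of $\eta^I$, which is finite. In a splitting \eqref{e:split}, the ratios
$\Delta_{I_b}/\eta^I_{b-}$ and $\Delta_J/\eta^I_{b-}$ add up to $1$ and differ
from $1/2$. So \emph{exactly one of two siblings of level $b$ has a defeat at
$b$}. It is the one whose size is smaller in absolute value.

\begin{Lem}\label{l:rank}
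Let $u\in U$ be regular.
\begin{enumerate}
\item[(i)] There is $\zeta\in(0,\infty)$ such that $\Ical_a$ contains exactly one
interval $L_a$ of rank $0$ if $a<\zeta$, and none if $a\ge\zeta$. The ancestors
of $L_a$ are the $L_b$, $b\le a$.
\item[(ii)] Call the siblings of the $L_b$, $0<b<\zeta$, the \emph{children} of
$u$. Every interval of positive rank lies in exactly one child. If $J$ is a
child, then $u_J$ is regular, and the rank of an interval $I\subset J$ is one
plus its rank as an interval of $u_J$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $I\ne I'$ belong to $\Ical_a$, and let $b$ be the minimum of $y$ between
them. Then $I_b$ and $I'_b$ are siblings, so $I$ and $I'$ cannot both have rank
$0$. The interval $(0,R)$ has rank $0$, and so does every ancestor of an
interval of rank $0$. The levels carrying an interval of rank $0$ thus form a
bounded interval containing $0$, and we must check that it has no largest
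element. Given $L_a$, choose an interval $I\subset L_a$ of level greater than
$a$. The defeats of $\eta^I$ are finitely many and all exceed $a$, so $I_c$ has
rank $0$ for $c$ slightly larger than $a$.

(ii) Suppose that $\eta^I$ has its first defeat at $b$. The sibling of $I_b$ has
no defeat before $b$ and none at $b$. It is therefore $L_b$, and $I_b$ is a child
containing $I$. Conversely, let $I$ lie in a child $J$ of level $b$. Then $b$ is
the first defeat of $\eta^I$, which determines $J=I_b$. The path associated with
$I$ as an interval of $u_J$ is $\eta^I_{b+\cdot}$. It is regular, and it carries
all the other defeats.
\end{proof}

The \emph{locally largest fragment} of $u$ is $\Xi_a=\Delta_{L_a}$,
$0\le a<\zeta$. Its \emph{offspring} is $\Ncal=\sum\delta_{(b,u_J)}$, where $J$
runs over the children and $b$ is the level of $J$. For $a<\zeta$, the
restriction of $(\Xi,\Ncal)$ to $[0,a]$ is $(\eta^{L_a},\nu^{L_a})$.

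\section{The law of the locally largest fragment}\label{s:law}

Let $Q_z$ be the law of the process $Z$ started from $z$ and dressed.

\subsection{A change of measure for the Cauchy process}

\begin{Lem}\label{l:h}
Let $z>0$, and let $\sigma$ be the first defeat of $\eta$. For every $a>0$ and
every measurable functional $G\ge0$ of paths on $[0,a]$,
\[
E_z\big[(z/\eta_a)^2\,G(\eta);\ a<\sigma\big]=Q_z\big[G(Z);\ a<\zeta\big].
\]
\end{Lem}

\begin{proof}
By scaling, take $z=1$. The process $\eta$ is positive and bounded away from $0$
on $[0,\sigma)$, and $\sigma<\infty$ because $\eta$ eventually changes sign.

\emph{The exponent.} The function $1/w+\ln|1-1/w|$ is a primitive of
$1/(w^2(w-1))$, so $\pv\int_{1/2}^\infty\frac{\dd w}{w^2(w-1)}=-2$. Setting
$w=\ee^t$ in \eqref{e:Psi}, we see that the linear terms cancel:
\[
\Psi(q)=\frac2\pi\pv\int_{1/2}^\infty\frac{w^q-1}{w^2(w-1)^2}\,\dd w .
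\]
For $q=2$ the integrand is $\frac1{w^2}+\frac2{w^2(w-1)}$, whence
$\Psi(2)=-\frac4\pi=-\frac2\pi\int_{-\infty}^{1/2}\frac{\dd w}{(w-1)^2}$. Adding
this to $\Psi(q+2)-\Psi(2)$ gives
\begin{equation}\label{e:shift}
\Psi(q+2)=\frac2\pi\pv\int_\R\frac{w^q\one_{\{w>1/2\}}-1}{(w-1)^2}\,\dd w,
\qquad \Re q<1 .
\end{equation}

\emph{The time change.} We use Lamperti's argument \cite{Lam}. For
$f\in C_b^2(\R)$, It\^o's formula and the compensation formula for the jump at
$\sigma$ show that
\[
f(\eta_b)\one_{\{b<\sigma\}}-\int_0^{b\wedge\sigma}\mathcal Lf(\eta_c)\,\dd c,
\qquad\text{where}\quad
\mathcal Lf(m)=\frac2\pi\pv\int_\R\frac{f(w)\one_{\{w>m/2\}}-f(m)}{(w-m)^2}\,\dd w,
\]
is a local martingale. Let $q\in\ii\R$. We may take $f(w)=w^q$: to justify this,
stop when $\eta$ goes below $\varepsilon$ before time $\sigma$, and modify $f$ on
$(-\infty,\varepsilon/2)$. By \eqref{e:shift},
$\mathcal Lf(m)=\Psi(q+2)\,m^{q-1}$. With
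$A_b=\int_0^{b\wedge\sigma}\dd c/\eta_c$, integration by parts shows that
\[
M_b=\one_{\{b<\sigma\}}\,\eta_b^{\,q}\,\ee^{-\Psi(q+2)A_b}
\]
is a local martingale. Let $\rho_s=\inf\{b:A_b>s\}$, which is infinite for
$s\ge A_\sigma$, and put $\xi^*_s=\ln\eta_{\rho_s}$ for $s<A_\sigma$. The process
$M$ is bounded up to time $\rho_s$, and $M_\infty=0$. By optional stopping,
\[
M_{\rho_s}=\one_{\{s<A_\sigma\}}\,\ee^{q\xi^*_s-s\Psi(q+2)},\qquad s\ge0,
\]
is a martingale for the time-changed filtration. This holds for all
$q\in\ii\R$. Hence $\xi^*$ is distributed as a L\'evy process with exponent
$\Psi(q+2)-\Psi(2)$, killed at an independent exponential time of rate
$-\Psi(2)$.

\emph{The change of measure.} The unkilled process has the law of $\xi$ tilted
by the martingale $\ee^{2\xi_s-s\Psi(2)}$, and the probability of surviving
until time $s$ is $\ee^{s\Psi(2)}$. So, by optional stopping at $\tau(a)$, for
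every functional $H\ge0$ of the path up to time $\tau(a)$,
\begin{equation}\label{e:ess}
E_1\big[H(\xi^*);\ \tau(a)<A_\sigma\big]
=\Eb\big[\ee^{2\xi_{\tau(a)}}H(\xi);\ \tau(a)<\infty\big],
\end{equation}
where on the left $\tau$ is computed from $\xi^*$. Since
$\rho_s=\int_0^s\ee^{\xi^*_r}\dd r$ for $s<A_\sigma$, we have
$\eta_b=\exp(\xi^*_{\tau(b)})$ for $b<\sigma$, and
$\{\tau(a)<A_\sigma\}=\{a<\sigma\}$. The lemma is \eqref{e:ess} with
$H(\xi)=\ee^{-2\xi_{\tau(a)}}\,G(\exp\xi_{\tau(\cdot)})$.
\end{proof}

\subsection{The locally largest fragment and its offspring}

\begin{Thm}\label{t:eve}
For every $z\ne0$, the pair $(\Xi,\Ncal)$ under $\gamma_z$ has law $Q_z$. That
is, $\Xi$ is distributed as $Z$ started from $z$ and, given $\Xi$, the children
are independent, the child born at a jump time $b$ having law
$\gamma_{\Xi_{b-}-\Xi_b}$.
\end{Thm}

\begin{proof}
Let $\Gamma_z$ be the law of $(\Xi,\Ncal)$ under $\gamma_z$. Fix $a>0$ and a
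measurable $F\ge0$. Apply Proposition~\ref{p:spine} to $F$ times the indicator
that the path starts in $[1,2]$ and has no defeat. By Lemmas~\ref{l:reg}
and~\ref{l:rank}(i), the sum reduces to the single term $I=L_a$ if $a<\zeta$, and
vanishes otherwise. With \eqref{e:dis}, this gives the first equality in
\[
\int_1^2\frac{\dd z}{z^2}\,\Gamma_z[F;\ a<\zeta]
=\int_1^2\dd z\,E_z\big[\eta_a^{-2}F;\ a<\sigma\big]
=\int_1^2\frac{\dd z}{z^2}\,Q_z[F;\ a<\zeta].
\]
The second equality is Lemma~\ref{l:h}, with $G(\omega)$ the mean of $F$ over the
dressings of $\omega$.

Consider the events of the form ``$a<\zeta$, and the restriction to $[0,a]$
belongs to a given measurable set'', for $a>0$. They are stable under
intersection. They also generate the $\sigma$-field, because a path and its
point measure are recovered from their restrictions to $[0,a]$ for rational
$a<\zeta$. The two measures below agree on these events and have the same finite
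mass, so
\begin{equation}\label{e:mix}
\int_1^2\frac{\dd z}{z^2}\,\Gamma_z=\int_1^2\frac{\dd z}{z^2}\,Q_z .
\end{equation}
For $c\neq0$, the scaling
$(\omega,\sum\delta_{(b,e_b)})\mapsto
(c\,\omega_{\cdot/|c|},\sum\delta_{(|c|b,S_ce_b)})$
maps $Q_z$ to $Q_{cz}$. It also maps $\Gamma_z$ to $\Gamma_{cz}$, since ranks
depend only on ratios of sizes. Push both sides of \eqref{e:mix} forward by the
scaling with $c=1/\omega_0$. This gives $\Gamma_1=Q_1$, and therefore
$\Gamma_z=Q_z$ for all $z\ne0$.
\end{proof}

\section{The growth-fragmentation of an excursion in $\Hb$}\label{s:gf}

\subsection{The cell system}\label{s:cells}

Cells are labelled by the finite words $v\in\bigcup_{n\ge0}\N^n$, where
$\N=\{1,2,\dots\}$, and the generation $|v|$ is the length of $v$. The cell
$\Xcal_\varnothing$ is a copy of $Z$ started from $z$, born at time
$b_\varnothing=0$. Suppose that the generations up to $n$ have been built. For
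$|v|=n$, list the jump times $\beta_{v1},\beta_{v2},\dots$ of $\Xcal_v$ by
decreasing magnitude of the jump, the earlier time first in case of a tie. This
is possible because, by Theorem~\ref{t:eve}, the jumps can be realised as the
increments of a continuous function over disjoint subintervals of a compact
interval. Given the generations up to $n$, the $\Xcal_{vi}$ are independent
copies of $Z$ started from $\Xcal_v(\beta_{vi}-)-\Xcal_v(\beta_{vi})$, and
$b_{vi}=b_v+\beta_{vi}$. With $\zeta_v$ the lifetime of $\Xcal_v$, the list
$\Xbar(a)$ consists of the numbers
\[
\Xcal_v(a-b_v)\quad\text{for the cells alive at time $a$, that is, with }
b_v\le a<b_v+\zeta_v .
\]

\subsection{Proof of Theorem~\ref{t:main}}

Let $u$ have law $\gamma_z$. By Lemma~\ref{l:reg} we may assume that it is
regular. Set $e_\varnothing=u$. Recursively, let $\Xcal_v$ be the locally largest
fragment of $e_v$, and let $e_{v1},e_{v2},\dots$ be the excursions carried by the
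children of $e_v$, in the order of Section~\ref{s:cells}. Then $e_v=u_{J_v}$ for
an interval $J_v$ of level $b_v$.

\emph{The family $(\Xcal_v)$ is the cell system.} Suppose that, given
$(\Xcal_{v'})_{|v'|<n}$, the excursions $e_v$ with $|v|=n$ are independent with
laws $\gamma_{\Delta e_v}$. This is true for $n=0$. Apply Theorem~\ref{t:eve} to
each of them. It shows that the $\Xcal_v$ with $|v|=n$ are conditionally
independent copies of $Z$ started from $\Delta e_v$, and that our assumption
holds for $n+1$. Since
$\Delta e_{vi}=\Xcal_v(\beta_{vi}-)-\Xcal_v(\beta_{vi})$ by \eqref{e:split}, this
is the construction of Section~\ref{s:cells}.

\emph{The cells alive at time $a$ are the intervals of level $a$.} To a cell $v$
alive at time $a$, associate the interval $L_{a-b_v}$ of the excursion $e_v$,
viewed as a subinterval of $J_v$. It belongs to $\Ical_a$ and has size
$\Xcal_v(a-b_v)$. For every regular $u$ and all $a$ and $n$, this map is a
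bijection from the cells of generation $n$ alive at time $a$ onto the intervals
of level $a$ and rank $n$. Indeed, for $n=0$ this is Lemma~\ref{l:rank}(i), and
Lemma~\ref{l:rank}(ii) reduces the statement for $u$ and $n\ge1$ to the statement
for its children and $n-1$.

Every interval has finite rank. Hence, almost surely,
$\Xbar(a)=(\Delta e_i^{a,+},\,i\ge1)$ for all $a\ge0$. \qed

\begin{thebibliography}{99}\small

\bibitem{AD} E.~A\"{i}d\'ekon and W.~Da Silva.
Growth-fragmentation process embedded in a planar Brownian excursion.
\emph{Probab. Theory Related Fields} 183 (2022), 125--166. Numbering refers to
arXiv:2005.06372.

\bibitem{Ber} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press,
1996.

\bibitem{B} J.~Bertoin. Markovian growth-fragmentation processes.
\emph{Bernoulli} 23 (2017), 1082--1101.

\bibitem{BBCK} J.~Bertoin, T.~Budd, N.~Curien and I.~Kortchemski.
Martingales in self-similar growth-fragmentations and their connections with
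random planar maps. \emph{Probab. Theory Related Fields} 172 (2018), 663--724.

\bibitem{BCK} J.~Bertoin, N.~Curien and I.~Kortchemski.
Random planar maps and growth-fragmentations.
\emph{Ann. Probab.} 46 (2018), 207--260.

\bibitem{BCR} J.~Bertoin, N.~Curien and A.~Riera.
Self-similar Markov trees and scaling limits. arXiv:2407.07888.

\bibitem{CC} M.~E.~Caballero and L.~Chaumont.
Conditioned stable L\'evy processes and the Lamperti representation.
\emph{J. Appl. Probab.} 43 (2006), 967--983.

\bibitem{CHQ} N.~Curien, X.~Hu and D.~Qian.
Critical self-similar Markov trees. arXiv:2603.16408.

\bibitem{DS} W.~Da Silva. Self-similar signed growth-fragmentations.
\emph{Electron. J. Probab.} 28 (2023), no.~49, 1--45.

\bibitem{DSP} W.~Da Silva and J.~C.~Pardo.
Spatial growth-fragmentations and excursions from hyperplanes. arXiv:2309.08459.

\bibitem{DSPW} W.~Da Silva, E.~Powell and A.~Watson.
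Growth-fragmentations, Brownian cone excursions and SLE(6) explorations of a
quantum disc. arXiv:2501.03010.

\bibitem{Lam} J.~Lamperti. Semi-stable Markov processes. I.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 22 (1972), 205--225.

\bibitem{LGR} J.-F.~Le Gall and A.~Riera.
Growth-fragmentation processes in Brownian motion indexed by the Brownian tree.
\emph{Ann. Probab.} 48 (2020), 1742--1784.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian
Motion}, third edition. Springer, 1999.

\bibitem{Shi} Q.~Shi. Growth-fragmentation processes and bifurcators.
\emph{Electron. J. Probab.} 22 (2017), no.~15.

\end{thebibliography}

\end{document}
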